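\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\title[String valuations and Kac-Moody algebras]{String valuations and a characterization of Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B67; Secondary 05E10, 13A18, 17B30, 17B37}
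\keywords{Biperfect bases, string valuations, Jordan-H\"older bijections, crystal bases, Carnot groups}

\begin{document}

\begin{abstract}
Repeated differentiation along the generators of a graded Lie algebra defines string valuations on the coordinate ring of the corresponding group. The value sets of any two of them are related by a canonical bijection. For the positive part of a symmetrizable Kac-Moody algebra, these bijections are the transition maps of the crystal $\B(\infty)$, so they compose transitively. We prove the converse: if the Cartan matrix read off from the generators is symmetrizable, or if the Lie algebra is finite-dimensional, then transitivity forces the Lie algebra to be such a positive part. In particular, a Carnot group has a biperfect basis if and only if it is a maximal unipotent subgroup of a semisimple group, with its Chevalley generators.
\end{abstract}

\maketitle
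\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The canonical bases of Lusztig and Kashiwara (\cite{Lus}, \cite{Kas1}) give a basis of the coordinate ring of a maximal unipotent subgroup which is compatible with the left and right actions of all Chevalley generators. This compatibility was axiomatized by Berenstein-Zelevinsky (\cite{BZ}) and Berenstein-Kazhdan (\cite{BK}). Bases having it on both sides are called biperfect (\cite{BKK}). The dual semicanonical basis and the Mirkovi\'c-Vilonen basis are further examples; see \cite{Kam} for a survey.

Much of the resulting combinatorics can be expressed without a basis. Kaveh (\cite{Kav}) identified string parameterizations with valuations. Fujita-Naito (\cite{FN}) did the same for the Kashiwara embedding, by differentiating from the other side, and thereby described Kashiwara's involution as a passage from one valuation to another; see also \cite{FO}. Berenstein-Grigoriev (\cite{BG}) attached a Jordan-H\"older bijection to a general pair of well-ordered injective valuations. These constructions, and the definition of a biperfect basis, make sense for any graded Lie algebra with chosen generators. This raises the converse problem: \emph{which Lie algebras have a biperfect basis, or at least a consistent system of string parameterizations?} As far as we know, this problem has not been treated before. The aim of this paper is to show that the answer is Kac-Moody algebras.

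In more detail, let $\n=\bigoplus_{d\ge1}\n_d$ be a graded complex Lie algebra generated by $\n_1$, and $(e_i)_{i\in I}$ a finite basis of $\n_1$. We assume that each $e_j$ is killed by a power of each $\ad e_i$, and set
\begin{equation}\label{cartan}
a_{ii}:=2,\qquad a_{ij}:=-\max\{c\ge0\mid(\ad e_i)^ce_j\neq0\}\quad(i\neq j).
\end{equation}
Then $C=(a_{ij})$ is a generalized Cartan matrix, and $\n$ is a quotient of the Lie algebra $\n^+(C)$ defined by the Serre relations. Each $e_i$ gives a left derivation $L_i$ and a right derivation $R_i$ of the graded dual $\A$ of $U(\n)$. Given a sequence $S$ of these derivations, we apply them in turn to a function, each as many times as possible. The list of exponents is the \emph{string valuation} $\nu_S$ (see \S\S 2.1). For two sequences $S$ and $T$, the rule
\[\kappa_{T,S}(\mathbf a):=\min\{\nu_T(f)\mid\nu_S(f)=\mathbf a\}\]
defines a bijection between the value sets. We call $\n$ \emph{coherent} if $\kappa_{S'',S'}\circ\kappa_{S',S}=\kappa_{S'',S}$ for all $S,S',S''$. Our main result reads as follows.

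\begin{theorem}
Assume that $\n$ is finite-dimensional or that $C$ is symmetrizable. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $\A$ has a biperfect basis.
\item[(ii)] $\A$ has a basis adapted to all string valuations.
\item[(iii)] Any three string valuations have a common adapted basis.
\item[(iv)] $\n$ is coherent.
\item[(v)] $C$ is symmetrizable and $\n=\n^+(C)$.
\end{enumerate}
For arbitrary $C$, a coherent Lie algebra graded by the root lattice is the positive part of a Kac-Moody algebra with Cartan matrix $C$.
\end{theorem}

The implication (v) $\Rightarrow$ (i) is due to Kashiwara and Lusztig, and (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) are formal. Our contribution is (iv) $\Rightarrow$ (v), together with the last assertion. Any \emph{two} string valuations have a common adapted basis, so the number three in (iii) is optimal. No torus action is assumed in the equivalence: the root grading is part of the conclusion. We do not address the existence of biperfect bases for non-symmetrizable $C$.

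The closest earlier results are uniqueness theorems for a Kac-Moody algebra given in advance. Berenstein-Kazhdan (\cite{BK}) showed that all perfect bases of a module have the same crystal, and Kashiwara-Saito (\cite{KS}) characterized $\B(\infty)$ by the relations between its two crystal structures; see also \cite{TW}. In Section 3, we derive relations of this kind from coherence alone. The main point is that coherence makes the Jordan blocks of $\ad e_i$ as long as the representation theory of $\mathfrak{sl}_2$ predicts. Section 4 deduces the theorem, and Section 5 contains examples and the following consequence.

\begin{corollary}
Let $N$ be a complex unipotent group whose Lie algebra is graded and generated in degree one. Then $\C[N]$ has a biperfect basis with respect to a basis $(e_i)$ of the degree one part if and only if $N$ is a maximal unipotent subgroup of a semisimple group with Chevalley generators $e_i$.
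\end{corollary}

\section{String valuations}

\subsection{Left and right derivations}

Let $\n$, $(e_i)_{i\in I}$ and $C$ be as in the introduction. Set $U:=U(\n)$ and $\A:=\bigoplus_{d\ge0}U_d^*$. With the product dual to the coproduct of $U$, this is a polynomial ring in $\dim\n$ variables. It equals $\C[N]$ if $\n$ is the Lie algebra of a unipotent group $N$. \emph{Unless stated otherwise, elements and bases of $\A$ are homogeneous.} Define derivations of degree $-1$ by
\[(L_if)(u):=f(e_iu),\qquad(R_if)(u):=f(ue_i)\qquad(u\in U).\]
We call them \emph{letters}. Every $L_i$ commutes with every $R_j$. An element killed by all the $L_i$, or by all the $R_i$, is constant.

Let $(x_i)$ be the basis of $\A_1$ dual to $(e_i)$. Then $L_ix_j=R_ix_j=\delta_{ij}$, and hence
\[\A=(\ker L_i)[x_i]=(\ker R_i)[x_i].\]
For a letter $X$, put $\deg_Xf:=\max\{n\mid X^nf\neq0\}$, with $\deg_X0:=-\infty$. For $f\neq0$, we call $X^{\deg_Xf}f$ the \emph{$X$-top} of $f$. Since $(\ad L_i)^{1-a_{ij}}L_j=0$ for $i\neq j$, and similarly on the right, we have
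\begin{equation}\label{serre}
\deg_{L_i}(L_jf)\le\deg_{L_i}f-a_{ij},\qquad\deg_{R_i}(R_jf)\le\deg_{R_i}f-a_{ij}\qquad(i\neq j).
\end{equation}

\begin{defi}
A sequence $S=(X_1,X_2,\ldots)$ of letters is \emph{admissible} if every $L_i$ occurs infinitely often, or every $R_i$ does. For $f\neq0$, let $f_0:=f$ and let $f_k$ be the $X_k$-top of $f_{k-1}$. The \emph{string valuation} of $f$ is
\[\nu_S(f):=(\deg_{X_1}f_0,\ \deg_{X_2}f_1,\ \ldots).\]
We denote the set of its values by $\Gamma_S$, and order it lexicographically.
\end{defi}

For maximal unipotent subgroups and one-sided sequences, these are the valuations of \cite{Kav} and \cite[\S\S 3.2]{FN}, up to sign. All sequences below are admissible. We write $XS$ for $S$ preceded by the letter $X$.

By admissibility, $f_k$ is a nonzero constant for $k\gg0$. Thus the entries of $\nu_S(f)$ add up to the degree of $f$. The Leibniz rule gives $\nu_S(fg)=\nu_S(f)+\nu_S(g)$.

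Let $\mathbf a=(a_k)\in\Gamma_S$ have sum $d$. The elements of $\A_d$ of value at most $\mathbf a$ form, together with $0$, a subspace. Inside it, those of smaller value are cut out by the nonzero linear form $\cdots X_2^{a_2}X_1^{a_1}$. Hence $\nu_S$ defines a complete flag in $\A_d$, and
\begin{equation}\label{dim}
\dim E=\#\nu_S(E\setminus\{0\})\quad\text{for every subspace }E\subset\A_d.
\end{equation}

\subsection{Jordan-H\"older bijections}

A basis of $\A$ is \emph{adapted} to $\nu_S$ if $\nu_S$ is injective on it. The value of a linear combination of its elements is then the largest value that occurs. Two complete flags in a finite-dimensional space are split by a common basis, so any two string valuations have a common adapted basis. The following is a special case of a theorem of \cite{BG}.

\begin{lem}\label{JH}
If $\mathbf B$ is adapted to $\nu_S$ and $\nu_T$, then $\kappa_{T,S}(\nu_S(f))=\nu_T(f)$ for all $f\in\mathbf B$. In particular, $\kappa_{T,S}\colon\Gamma_S\to\Gamma_T$ is a bijection with inverse $\kappa_{S,T}$.
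\end{lem}

\begin{proof}
If $\nu_S(g)=\nu_S(f)$, then $f$ occurs in the expansion of $g$. Hence $\nu_T(g)\ge\nu_T(f)$.
\end{proof}

\begin{defi}
A basis $\mathbf B$ of $\A$ is \emph{biperfect} if, for every letter $X$, each $\ker X^n$ is spanned by a subset of $\mathbf B$, and the $X$-top of each element of $\mathbf B$ lies in $\C^\times\mathbf B$.
\end{defi}

The bases called biperfect in \cite{BKK} have these properties.

\begin{lem}\label{formal}
A biperfect basis is adapted to all string valuations. If any three string valuations have a common adapted basis, then $\n$ is coherent.
\end{lem}

\begin{proof}
The elements of $\mathbf B$ with a given $X$-degree have linearly independent $X$-tops. So an element of $\mathbf B$ is determined by its $X$-degree and the line through its $X$-top. Working back from the constants, we see that it is determined by its value under $\nu_S$. The second assertion follows from Lemma \ref{JH}.
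\end{proof}

\subsection{Kac-Moody algebras}

Let $\mathfrak g(C)$ be the Lie algebra generated by a Cartan subalgebra $\mathfrak h$ and elements $e_i,f_i$, subject to the Chevalley and Serre relations. Its positive part is $\n^+(C)$, and it is a sum of finite-dimensional modules for each $\mathfrak{sl}_2$-triple $(e_i,\alpha_i^\vee,f_i)$; see \cite[Chapter I]{Kum}. We write $\alpha_i$ for the simple roots, so that $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$. Let $Q_+:=\sum_i\Z_{\ge0}\alpha_i$, and let $W$ be the Weyl group. For $X\in\{L_i,R_i\}$, put $\alpha_X:=\alpha_i$.

By a \emph{Kac-Moody algebra} with Cartan matrix $C$ we mean a quotient of $\mathfrak g(C)$ by an ideal meeting $\mathfrak h$ trivially. For symmetrizable $C$, the only such ideal is zero (\cite{GK}). The matrix \eqref{cartan} of $\n^+(C)$ is $C$.

\begin{prop}[{\cite[Theorem 7]{Kas1}, \cite[\S 5]{Kas2}, \cite[Chapters 14 and 33]{Lus}}]\label{canonical}
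If $C$ is symmetrizable and $\n=\n^+(C)$, then the dual of the canonical basis, specialized at $q=1$, is a biperfect basis of $\A$.
\end{prop}

\section{The crystal of a coherent Lie algebra}

Throughout this section, $\n$ is coherent.

\subsection{Classes and their tops}

A \emph{class} is a family $b=(b_S)_S$ with $b_S\in\Gamma_S$ and $\kappa_{T,S}(b_S)=b_T$ for all $S,T$. Let $\B$ be the set of classes. Coherence says precisely that $b\mapsto b_S$ is a bijection $\B\to\Gamma_S$ for every $S$. The \emph{degree} of $b$ is the sum of the entries of $b_S$. By \eqref{dim}, there are $\dim\A_d$ classes of degree $d$. We denote the class of degree zero by $1$.

We say that $f$ \emph{represents $b$ for $S$} if $\nu_S(f)=b_S$. Lemma \ref{JH} gives two facts:
\begin{enumerate}
\item[(R1)] if $f$ represents $b$ for $S$, then $\nu_T(f)\ge b_T$ for all $T$;
\item[(R2)] given $S$ and $T$, some $f$ represents $b$ for both.
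\end{enumerate}
We never assume that one element represents $b$ for three given sequences. By (R1) and (R2), the first entry of $b_{XT}$ equals
\begin{equation}\label{dX}
d_X(b):=\min\{\deg_Xf\mid f\text{ represents }b\text{ for }S\}
\end{equation}
for all $S$ and $T$. Therefore $d_X(b)$ depends on neither $S$ nor $T$.

\begin{lem}\label{tops}
Let $X$ be a letter.
\begin{enumerate}
\item[(1)] If $d_X(b)=0$, then $b_{XS}=(0,b_S)$ for all $S$.
\item[(2)] For each $b\in\B$ there is a unique class $t_Xb$ such that $b_{XS}=(d_X(b),(t_Xb)_S)$ for all $S$. The map $b\mapsto(d_X(b),t_Xb)$ is a bijection from $\B$ onto $\Z_{\ge0}\times\{y\in\B\mid d_X(y)=0\}$.
\item[(3)] If $b\neq1$, then $d_{L_j}(b)>0$ for some $j$, and $d_{R_k}(b)>0$ for some $k$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $f$ representing $b$ for $S$ and for $XS$. Then $Xf=0$, so $\nu_{XS}(f)=(0,\nu_S(f))$.

For (2), let $X\in\{L_i,R_i\}$. The operator $X^n$ maps the set of elements with $\nu_{XS}=(n,\mathbf a)$ onto the set of those with $\nu_{XS}=(0,\mathbf a)$; a section is $g\mapsto x_i^ng/n!$. It changes only the first entry of $\nu_{XT}$. Hence $(n,\mathbf a)\in\Gamma_{XS}$ if and only if $(0,\mathbf a)\in\Gamma_{XS}$, and
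\[\kappa_{XT,XS}(n,\mathbf a)=(n,\mathbf a')\iff\kappa_{XT,XS}(0,\mathbf a)=(0,\mathbf a').\]
So if we replace the common first entry of all the $b_{XS}$ by any other nonnegative integer, we obtain the corresponding components of a unique class. Together with (1), this proves (2).

For (3), suppose that all $d_{L_j}(b)$ vanish. Let $S$ begin with a list of all the $L_j$. By (1), the first $|I|$ entries of $b_S$ are zero. A representative of $b$ for $S$ is then killed by all $L_j$, so $b=1$. The other assertion is symmetric.
\end{proof}

\subsection{The weight filtration}

Fix $i\in I$, and write $L:=L_i$, $R:=R_i$, $x:=x_i$ and $K:=\ker R$. For $k\in\Z$, let $K^{\le k}$ be the set of (not necessarily homogeneous) $f\in K$ for which there are $n\ge0$ and $F\in\A$ with
\begin{equation}\label{lift}
R^nF=f,\qquad\deg_LF\le n+k.
\end{equation}
This is a version of the monodromy filtration of the locally nilpotent operator $L$ on $K$ (cf.\ \cite[\S 1.6]{Del}). Its description by lifts is what connects it with string valuations. The next lemma does not use coherence.

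\begin{lem}\label{filtration}
The $K^{\le k}$ form an increasing chain of graded subspaces of $K$, and the following hold.
\begin{enumerate}
\item[(1)] $K^{\le k}K^{\le k'}\subset K^{\le k+k'}$, and every nonzero $f\in K$ lies in $K^{\le\deg_Lf}$.
\item[(2)] $L_jK^{\le k}\subset K^{\le k-a_{ij}}$ for all $j\in I$, including $j=i$.
\item[(3)] $K^{\le-J}\subset L^JK$ for all $J\ge0$.
\item[(4)] The constant $1$ lies in $K^{\le0}$ but not in $K^{\le-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $(n,F)$ satisfies \eqref{lift}, then so does $(n+1,xF/(n+1))$. Thus two elements of $K^{\le k}$ have lifts with the same $n$, and $K^{\le k}$ is a subspace. It is graded because $L$ and $R$ are homogeneous. Part (1) follows by multiplying lifts, and by taking $n=0$.

Now let $f\neq0$ and $(n,F)$ satisfy \eqref{lift}, and put $M:=n+k\ge0$. For $j\neq i$, the lift $L_jF$ of $L_jf$ proves (2), by \eqref{serre}. For $j=i$, put $F':=xLF-MF$. Then
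\[L^MF'=xL^{M+1}F=0,\qquad R^{n+1}F'=(n+1)Lf.\]
Since $M-1=(n+1)+(k-2)$, we obtain $Lf\in K^{\le k-2}$.

For (3), let $k=-J$ and $D:=L-R$. Since $L^{M+1}F=0$, we have
\[f=(L-D)^nF=\sum_{a=0}^{M}\binom na(-D)^{n-a}L^aF\in D^J\A.\]
The operator $D$ acts on $\A=K[x]$ coefficientwise, and agrees with $L$ on $K$. Taking the constant term in $x$ gives $f\in L^JK$.

Finally, $(Lg)(1)=g(e_i)=(Rg)(1)=0$ for $g\in K$. So $1\notin LK$, and (4) follows from (1) and (3).
\end{proof}

The following lemma is the key use of coherence.

\begin{lem}\label{transfer}
If a class $b$ is represented by an element of $K^{\le k}$ for one sequence, then it is so represented for every sequence.
\end{lem}

\begin{proof}
Let $f\in K^{\le k}$ represent $b$ for $S$, and take $(n,F)$ as in \eqref{lift}. We have $d_R(b)=0$, so there is a class $b'$ with $d_R(b')=n$ and $t_Rb'=b$. The element $F$ represents $b'$ for $RS$, and hence $d_L(b')\le n+k$. Let $T$ be any sequence. By \eqref{dX}, some $F'$ with $\deg_LF'\le n+k$ represents $b'$ for $RT$. Then $R^nF'$ lies in $K^{\le k}$ and represents $b$ for $T$.
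\end{proof}

For a class $b$ with $d_R(b)=0$, define
\[w_i(b):=\inf\{k\mid b\text{ is represented by an element of }K^{\le k}\}.\]
By Lemma \ref{transfer}, the sequence need not be specified.

Let $\n^{(i)}$ be the ideal of $\n$ spanned by the $e_j$, $j\neq i$, and the $\n_d$, $d\ge2$. By the Poincar\'e-Birkhoff-Witt theorem, $U=U(\n^{(i)})\oplus Ue_i$. Consequently,
\begin{equation}\label{dual}
K\text{ is the graded dual of }U(\n^{(i)}),\text{ and }L|_K\text{ is the transpose of }\ad e_i.
\end{equation}

\begin{lem}\label{generator}
For $j\neq i$, we have $x_j\in K^{\le a_{ij}}$.
\end{lem}

\begin{proof}
Put $c:=-a_{ij}$. Since $(\ad e_i)^ce_j\neq0$, there is by \eqref{dual} some $g\in K$ of degree $c+1$ such that $f:=L^cg$ satisfies $f(e_j)\neq0$. The element $f$ is a combination of the $x_m$ with $m\neq i$, so $Lf=0$. Hence $g\in K^{\le c}$, and $f\in K^{\le-c}$ by Lemma \ref{filtration} (2).

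The basis $(x_m)$ of $\A_1$ is adapted to all string valuations, so $(\nu_S(x_j))_S$ is a class. It is represented by $f$ for any sequence beginning with $L_j$. Apply Lemma \ref{transfer} to a sequence beginning with all the $L_m$, $m\neq j$. The representatives for such a sequence are the nonzero multiples of $x_j$.
\end{proof}

\begin{prop}\label{recursion}
Let $b$ be a class with $d_R(b)=0$, and let $j\in I$. Put $n:=d_{L_j}(b)$ and $y:=t_{L_j}b$. Then $d_R(y)=0$, and
\[w_i(b)=w_i(y)+na_{ij}.\]
Moreover, $w_i(1)=0$, and $w_i$ takes integer values.
\end{prop}

\begin{proof}
Fix a sequence $S$. Suppose that $g\in K^{\le k}$ represents $b$ for $L_jS$. Then $L_j^ng\in K^{\le k-na_{ij}}$ represents $y$ for $S$. Hence $d_R(y)=0$ and $w_i(y)\le w_i(b)-na_{ij}$. If $j=i$, we may take $k=n$, which also gives $w_i(y)\le-n$.

Conversely, suppose that $g_0\in K^{\le k}$ represents $y$ for $L_jS$. Then $L_jg_0=0$ and $\nu_S(g_0)=y_S$.

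If $j\neq i$, then $x_j^ng_0$ represents $b$ for $L_jS$. It lies in $K^{\le k+na_{ij}}$ by Lemmas \ref{filtration} (1) and \ref{generator}.

If $j=i$, we may assume that $J:=-k\ge n$. By Lemma \ref{filtration} (3), we can write $g_0=L^Jg$ with $g\in K$. Then $\deg_Lg=J$, so $g\in K^{\le J}$. The element $L^{J-n}g$ represents $b$ for $LS$, and lies in $K^{\le J-2(J-n)}=K^{\le k+2n}$.

This proves the formula. We have $w_i(1)=0$ by Lemma \ref{filtration} (4). Finiteness follows by induction on the degree, using Lemma \ref{tops} (3).
\end{proof}

Exchanging left and right gives a filtration $K_*^{\le k}$ of $\ker L_i$, and a function $w_i^*$ on the classes with $d_{L_i}(b)=0$. They satisfy the mirror images of all the statements above.

\subsection{Relations between left and right}

The next proposition is a form of the relations of \cite{KS}.

\begin{prop}\label{commutation}
Let $X=L_j$, $Y=R_k$ and $b\in\B$. Put
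\[l:=d_X(b),\qquad p:=d_Y(t_Xb),\qquad m:=d_Y(b),\qquad q:=d_X(t_Yb).\]
Then $t_Yt_Xb=t_Xt_Yb$, and the following hold.
\begin{enumerate}
\item[(1)] If $j\neq k$, then $m=p$ and $q=l$.
\item[(2)] If $j=k$, then $m=\max\{p,\ l+w_j^*(t_Xb)\}$ and $q=l+p-m$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $z:=t_Yt_Xb$ and $z':=t_Xt_Yb$, and fix a sequence $S$. Then
\[b_{XYS}=(l,p,z_S),\qquad b_{YXS}=(m,q,z'_S).\]
Choose $f$ representing $b$ for both sequences. Since $X$ and $Y$ commute, we have $p\le m$ and $q\le l$.

(1) The element $g:=Y^pX^lf$ is killed by $X$ and $Y$, and $\nu_S(g)=z_S$. Thus $x_j^lx_k^pg$ represents $b$ for $XYS$, and its value under $\nu_{YXS}$ is $(p,l,z_S)$. By (R1) and symmetry,
\[(m,q,z'_S)\le(p,l,z_S),\qquad(l,p,z_S)\le(q,m,z'_S).\]
Together with $p\le m$ and $q\le l$, these give $m=p$, $q=l$ and $z=z'$.

(2) Write $L,R,x$ for $L_j,R_j,x_j$, and put $y:=t_Lb$ and $J:=-w_j^*(z)$. By the mirror image of Proposition \ref{recursion} and its proof, we have $w_j^*(y)=2p-J$ and $J\ge p$. Set
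\[N:=l+p,\qquad\mu:=\max\{p,\ l+w_j^*(y)\}=\max\{p,\ N+p-J\}.\]
The element $L^lf$ represents $y$ and lies in $K_*^{\le m-l}$. Hence $w_j^*(y)\le m-l$, and therefore $m\ge\mu$.

Choose $y_0\in K_*^{\le-J}$ representing $z$ for $RS$. Then $Ly_0=Ry_0=0$ and $\nu_S(y_0)=z_S$. By the mirror image of Lemma \ref{filtration} (3), there are $y_1,\ldots,y_J\in\ker L$ with $Ry_s=y_{s-1}$. For $a\ge0$, let $Z_a$ be the space with basis
\[x^{a-s}y_s\qquad(0\le s\le\min\{a,J\}),\]
and put $Z_{-1}:=0$. Both $L$ and $R$ map $Z_a$ into $Z_{a-1}$. For $a>0$, no nonzero element of $Z_a$ is killed by both. Consequently, every nonzero $G\in Z_N$ satisfies
\[\nu_{LRS}(G)=(\deg_LG,\ N-\deg_LG,\ z_S),\qquad\nu_{RLS}(G)=(\deg_RG,\ N-\deg_RG,\ z_S).\]

Let $s$ be the least index occurring in such a $G$. Then $\deg_LG=N-s$, and the $L$-top of $G$ is a multiple of $y_s$. Thus $\deg_RG\ge s$, and $y_s\in K_*^{\le\deg_RG-(N-s)}$. Applying $R^s$ lowers the filtration index by $2s$ and gives $y_0$, which does not lie in $K_*^{\le-J-1}$. We conclude that
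\begin{equation}\label{bound}
\deg_RG\ge\max\{s,\ N+s-J\}.
\end{equation}

The basis vectors of $Z_N$ with $s\ge p$ span a space of dimension $\min\{N,J\}-p+1=N-\mu+1$. The operator $R^{\mu+1}$ maps this space into $Z_{N-\mu-1}$, whose dimension is at most $N-\mu$. Let $G\neq0$ lie in the kernel. By \eqref{bound}, we must have $s=p$ and $\deg_RG=\mu$. So $G$ represents $b$ for $LRS$, and (R1) gives
\[(m,q,z'_S)\le(\mu,\ N-\mu,\ z_S).\]
Since $m\ge\mu$, it follows that $m=\mu$ and $m+q\le l+p$, and that $z'_S\le z_S$ if $m+q=l+p$. The symmetric argument gives $l+p\le m+q$, and then $z_S\le z'_S$. Hence $m+q=l+p$ and $z=z'$.
\end{proof}

\begin{cor}\label{weight}
There is a unique map $\wt\colon\B\to Q_+$ such that $\wt1=0$ and
\[\wt b=\wt t_Xb+d_X(b)\alpha_X\]
for every letter $X$. Whenever they are defined, $w_i(b)$ and $w_i^*(b)$ are equal to $\langle\wt b,\alpha_i^\vee\rangle$.
\end{cor}

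\begin{proof}
We use induction on the degree. Let $b\neq1$. Each letter $X$ with $d_X(b)>0$ gives a candidate for $\wt b$. By Proposition \ref{commutation}, the candidate given by any such left letter agrees with the one given by any such right letter. Both kinds exist by Lemma \ref{tops} (3), so all candidates agree. The last assertion follows from Proposition \ref{recursion} and its mirror image.
\end{proof}

Combining the two results, we obtain, for $y=t_{L_j}b$,
\begin{equation}\label{rule}
d_{R_k}(b)=\begin{cases}d_{R_k}(y)&\text{if }k\neq j,\\ \max\{d_{R_j}(y),\ d_{L_j}(b)+\langle\wt y,\alpha_j^\vee\rangle\}&\text{if }k=j.\end{cases}
\end{equation}

\section{Main result}

\subsection{Statement of the main result}

\begin{thm}\label{main}
Let $\n$ be coherent, with Cartan matrix $C$.
\begin{enumerate}
\item[(1)] If $C$ is symmetrizable, then $\n=\n^+(C)$.
\item[(2)] If $\n$ is finite-dimensional, then $C$ is of finite type.
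\item[(3)] If $\n$ is $Q_+$-graded with $e_i$ of weight $\alpha_i$, then $\n$ is the positive part of a Kac-Moody algebra with Cartan matrix $C$.
\end{enumerate}
\end{thm}

The proof occupies the next subsection. Matrices of finite type are symmetrizable, so parts (1) and (2) give (iv) $\Rightarrow$ (v) in the theorem of the introduction. The remaining implications are Lemma \ref{formal} and Proposition \ref{canonical}, and the last assertion there is part (3).

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of part \textup{(1)}]
Let $\widetilde\A\supset\A$ be the algebra attached to $\n^+(C)$. By Proposition \ref{canonical} and Lemma \ref{formal}, $\n^+(C)$ is coherent. So Section 3 applies to its set of classes $\widetilde\B$, with the same matrix $C$.

We prove $\A_d=\widetilde\A_d$ by induction on $d$, the case $d=0$ being clear. In degrees less than $d$, the sets $\B$ and $\widetilde\B$ coincide, together with the maps $d_X$, $t_X$ and $\wt$. Let $b\in\B$ have degree $d$. For a letter $X$ with $d_X(b)>0$, Lemma \ref{tops} (2) gives a unique $\iota_X(b)\in\widetilde\B$ with the same pair $(d_X,t_X)$ as $b$.

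Suppose that $X=L_j$ and $Y=R_k$ both have positive degree on $b$. Then the pair $(d_Y(b),t_Yb)$ can be computed from $(d_X(b),t_Xb)$ using only classes of degree less than $d$. Indeed, $d_Y(b)$ is given by \eqref{rule}, and $t_Yb$ is the class whose pair $(d_X,t_X)$ is $(q,t_Yt_Xb)$, with $q$ as in Proposition \ref{commutation}. The same computation is valid in $\widetilde\B$. Hence $\iota_X(b)=\iota_Y(b)$. By Lemma \ref{tops} (3), the class $\iota(b):=\iota_X(b)$ is therefore independent of $X$.

Every class of $\widetilde\B$ of degree $d$ has $d_X>0$ for some $X$, and its pair $(d_X,t_X)$ is also that of a class in $\B$. Thus $\iota$ is surjective in degree $d$, and $\dim\A_d\ge\dim\widetilde\A_d$. This completes the induction. It follows that the surjection $\n^+(C)\to\n$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
Let $\B(\rho)$ be the set of classes with $d_{R_k}(b)\le1$ for all $k$. We first show that the degrees of its elements are bounded.

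Fix an admissible sequence $S=(R_{i_1},R_{i_2},\ldots)$. Let $P$ be the set of positions at which some element of $\Gamma_S$ has a nonzero entry. For $r\in P$, take $f$ with $\nu_S(f)=(a_1,a_2,\ldots)$ and $a_r\neq0$. Choose a product $\Lambda$ of left letters which sends $R_{i_r}^{a_r}\cdots R_{i_1}^{a_1}f$ to a nonzero constant. Since $\Lambda$ commutes with the right letters, $g_r:=\Lambda f$ has value $(a_1,\ldots,a_r,0,0,\ldots)$. The values of the $g_r$, $r\in P$, are linearly independent, so distinct monomials in the $g_r$ have distinct values. Hence the $g_r$ are algebraically independent, and $|P|\le\dim\n<\infty$.

For $j\neq k$, choose an element representing a class $b$ for both $R_jS$ and $R_kS$. Applying \eqref{serre} to it gives
\[d_{R_j}(t_{R_k}b)\le d_{R_j}(b)-a_{jk}\,d_{R_k}(b).\]
By induction on $r$, the $r$th entry of $b_S$ is bounded as $b$ ranges over $\B(\rho)$. As $P$ is finite, the degree is bounded on $\B(\rho)$.

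Now choose $\rho\in\mathfrak h^*$ with $\langle\rho,\alpha_i^\vee\rangle=1$ for all $i$. We claim that, for every $w\in W$, the set $\B(\rho)$ contains a class of weight $\rho-w\rho$ and of degree at least $\ell(w)$. For the identity, take $b=1$. Suppose that $b$ is such a class for $w$, and that $\ell(s_iw)>\ell(w)$. By \cite[Lemma 3.11]{Kac},
\[n:=\langle w\rho,\alpha_i^\vee\rangle=1-\langle\wt b,\alpha_i^\vee\rangle\]
is positive. Put $l:=d_{L_i}(b)$ and $y:=t_{L_i}b$. Let $b'$ be the class with $d_{L_i}(b')=l+n$ and $t_{L_i}b'=y$. Then $\wt b'=\rho-s_iw\rho$, and the degree of $b'$ exceeds that of $b$ by $n$. By \eqref{rule}, we have $d_{R_k}(b')=d_{R_k}(b)$ for $k\neq i$, and
\[d_{R_i}(b')=\max\{d_{R_i}(y),\ l+n+\langle\wt b-l\alpha_i,\alpha_i^\vee\rangle\}=\max\{d_{R_i}(y),\ 1-l\}\le1.\]
This proves the claim. Hence the length function on $W$ is bounded, and $W$ is finite. By \cite[Proposition 4.9]{Kac}, $C$ is of finite type.
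\end{proof}

\begin{proof}[Proof of part \textup{(3)}]
The algebra $\A$ is now $Q_+$-graded. A class represented by an element of $\A_\beta$ has weight $\beta$. Fix $i$, and use the notation of \S\S 3.2. The subspaces $K^{\le k}$ are $Q_+$-graded.

Let $0\neq f\in K_\beta$, and fix $S$. The class $b$ with $b_S=\nu_S(f)$ has $d_R(b)=0$ and weight $\beta$. By Corollary \ref{weight}, it is represented for $S$ by an element of $K^{\le\langle\beta,\alpha_i^\vee\rangle}$. The component of weight $\beta$ of this element is again a representative. It follows from \eqref{dim} that $K_\beta\subset K^{\le\langle\beta,\alpha_i^\vee\rangle}$. By Lemma \ref{filtration} (3) and \eqref{dual}, we obtain:
\begin{equation}\label{lefschetz}
(\ad e_i)^J\text{ is injective on }\n_\beta\text{ whenever }\langle\beta,\alpha_i^\vee\rangle=-J\le0.
\end{equation}

Let $\rr$ be the kernel of $\n^+(C)\to\n$. It is contained in the sum of the positive root spaces other than $\C e_i$, which is a module for the $i$th copy of $\mathfrak{sl}_2$. Let $M$ be the part of this module with weights in a fixed coset of $\Z\alpha_i$. Write $M_k$ for the $k$-eigenspace of $\alpha_i^\vee$, and put $\rr_k:=\rr\cap M_k$ and $e:=\ad e_i$. For $J\ge0$, the map $e^J\colon M_{-J}\to M_J$ is bijective. Hence \eqref{lefschetz} gives $\rr_J=e^J\rr_{-J}$.

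For $v\in\rr_{-J}$, we can therefore write $e^{J+1}v=e^{J+2}v'$ with $v'\in\rr_{-J-2}$. The vector $v-ev'\in\rr_{-J}$ is killed by $e^{J+1}$, so it is killed by $\ad f_i$. The eigenvalues of $\alpha_i^\vee$ on $M$ are bounded below. By induction, $\rr\cap M$ is thus spanned by vectors $e^av_0$ with $v_0\in\rr\cap M$ a lowest weight vector. In particular, $[f_i,\rr]\subset\rr$.

This holds for every $i$, so $\rr$ is an ideal of $\mathfrak g(C)$. It meets $\mathfrak h$ trivially, and $\n$ is the positive part of $\mathfrak g(C)/\rr$.
\end{proof}

\section{Applications}

\subsection{Carnot groups}

For a finite-dimensional $\n$, the nilpotency assumption on the $\ad e_i$ is automatic. If $\n$ is coherent, then Theorem \ref{main} (1) and (2) show that $\n=\n^+(C)$ with $C$ of finite type. Together with Lemma \ref{formal} and Proposition \ref{canonical}, this proves the corollary in the introduction.

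\begin{cor}
Let $\n$ be the free nilpotent Lie algebra of rank $r\ge2$ and step $s\ge1$, with any basis of $\n_1$. Then $\n$ is coherent, or equivalently $\A$ has a biperfect basis, if and only if $s=1$ or $(r,s)=(2,2)$.
\end{cor}

\begin{proof}
All off-diagonal entries of $C$ equal $1-s$. Such a matrix is of finite type only in the stated cases. In these cases, $\n=\n^+(C)$ with $C$ of type $A_1^r$ or $A_2$.
\end{proof}

\begin{ex}
Let $\n$ be the quotient of $\n^+(A_3)$ by its center. Its Cartan matrix is still of type $A_3$, so it is not coherent. The absence of a biperfect basis can be seen directly. An element $f\in\A$ of weight $\alpha_1+\alpha_2+\alpha_3$ is given by
\[(u_1,u_2,u_3,u_4)=\bigl(f(e_1e_2e_3),\ f(e_3e_2e_1),\ f(e_2e_1e_3),\ f(e_1e_3e_2)\bigr),\]
subject to $u_1+u_2=u_3+u_4$. In this three-dimensional space, the kernels of $L_1,L_3,R_1,R_3$ are the lines through
\[(0,1,1,0),\quad(1,0,1,0),\quad(1,0,0,1),\quad(0,1,0,1).\]
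These four distinct lines are linearly dependent. Hence the kernels do not generate a distributive lattice, and cannot all be spanned by subsets of one basis.
\end{ex}

\subsection{The role of the hypotheses}

\begin{rem}
Both left and right derivations are needed. Let $|I|=2$. Repeating a letter only inserts a zero into the value, so there are essentially two string valuations made of left letters. They have a common adapted basis for every $\n$. Thus one-sided coherence imposes no condition in rank two.
\end{rem}

\begin{rem}
The nilpotency assumption on the $\ad e_i$ cannot simply be dropped. For a free Lie algebra, the basis of $\A$ dual to the monomials in the $e_i$ is biperfect, but no Serre relation holds.
\end{rem}

\end{document}
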